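# Perturbations of spacetime: a complete set of local gauge invariants at every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two perturbations of a spacetime are gauge equivalent to an arbitrary order $n$, for any background and any tensorial matter. First, we derive a normal form for perturbed tensor fields. Second, we apply it to the curvature, the matter fields and a fixed number of their covariant derivatives, independent of $n$. This gives finitely many local gauge-invariant tensor fields, rational in the perturbations. They are complete near every point of an open dense set, and globally for analytic fields on a simply connected manifold. Finally, we find when the denominators can be removed. Polynomial invariants suffice where the first order perturbation breaks every symmetry of the background. Where a symmetry survives and $n\ge2$, no continuous local invariant depends on the $n$-th order perturbation. As an example, we give an explicit complete set of local second order variables on a flat Robertson–Walker background.

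## 1. Introduction

A perturbation of a spacetime depends on how points of the physical spacetime are identified with those of the background. One would like to describe it by variables that do not depend on this gauge choice. One would also like the variables to be *complete*, meaning that they distinguish any two perturbations that are not gauge equivalent.

Bruni, Matarrese, Mollerach and Sonego [1] found the gauge transformation law at every order (see also [2, 3]). Extending the Stewart–Walker lemma [4], they showed that a tensor is gauge-invariant to order $n$ iff its terms of lower order are annihilated by all Lie derivatives. This criterion yields few invariants. For instance, if a covariant tensor vanishes at orders zero and one for all perturbations, its second order term does not involve the second order metric. Whether a complete set exists, even at second order, was left open in [1].

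The linear problem has since been solved. Complete sets of local invariants are known for cosmological backgrounds [5, 6] and for Kerr [7], and Khavkine [8] has given a construction for every regular background.

At higher order, curvature scalars can serve as coordinates if the background is sufficiently generic [9, 10]. On symmetric backgrounds, the general constructions invert differential operators subject to boundary conditions [11–13], or assume a decomposition of the linear perturbation that omits zero modes [14]. The constructions for spherical backgrounds use a harmonic expansion, and they exclude or treat separately the low multipoles containing the Killing vectors [15, 16]. Fröb, Hack and Khavkine [6] point out that their local invariants do not extend directly to higher order, and that completeness had not been proved for the non-local ones. We know of no complete set of local invariants beyond first order on a background with symmetries.

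Here we construct such a set, at all orders and on all backgrounds. Let $T=(g,\tau)$ denote the metric and the matter fields in dimension $m$, let $R$ be the Riemann tensor, and put
$$
F=(\nabla^jR,\ \nabla^j\tau)_{0\le j\le N},\qquad N=\tfrac12m(m+1). \tag{1.1}
$$
Using only differentiation and pointwise linear algebra, we turn the coefficients of $F$ into gauge-invariant tensor fields $\hat F_1,\dots,\hat F_n$. They are defined on an open dense set of *regular* points. Our main result, Theorem 2, is that on a simply connected regular region
$$
T\text{ and }T'\text{ are gauge equivalent to order }n\iff \hat F_k[T]=\hat F_k[T']\quad(1\le k\le n). \tag{1.2}
$$
The list (1.1) does not grow with $n$. The $\hat F_k$ are rational in the perturbations, and their form depends on the orders at which the background symmetries are broken. Theorem 3 shows that such singular behaviour is unavoidable, and determines where polynomial invariants can be used instead.

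Our approach builds on Cartan's equivalence method [17]. Cartan's theorem does not itself give (1.2). It concerns exact metrics, and its rank hypothesis does not hold uniformly in a family that loses symmetry away from the background. We also borrow the idea of unique normal forms from dynamical systems [18], Killing transport from [19], and the reduction of a linear gauge problem to a flat connection from [8].

Section 2 develops the normal form. Section 3 lifts perturbations to the frame bundle and bounds the number of derivatives needed. Section 4 proves the completeness and impossibility theorems. Section 5 contains the cosmological example, whose formulas can be read independently, and section 6 discusses the results.

Throughout, $M$ is Lorentzian, $m\ge2$, and fields are smooth. Simply connected sets are understood to be connected. We write
$$T=T_0+\lambda T_1+\dots+\lambda^nT_n,$$
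so that $T_k=\delta^kT/k!$ in the notation of [1]. **All equations hold modulo $\lambda^{n+1}$**, and the background $T_0$ is fixed.

By [1, 2], a gauge transformation acts as a product of exponentials of Lie derivatives. The Baker–Campbell–Hausdorff formula combines these into one [3]. Thus $T$ and $T'$ are *gauge equivalent* on an open set $U$ if
$$
T'=e^{\pounds_\xi}T,\qquad \xi=\lambda\xi_1+\dots+\lambda^n\xi_n, \tag{1.3}
$$
for some vector fields $\xi_k$ on $U$. A *local invariant* is a function of a point and of a finite jet of $(T_1,\dots,T_n)$ at that point, unchanged by (1.3). Field equations are imposed only where stated.

## 2. Normal forms of tensor fields

### 2.1. Generators

Let $\pi:P\to M$ be the bundle of $g_0$-orthonormal frames. Its structure group is $H=O(1,m-1)$, and $\dim P=N$. A finite list of tensor fields is a section $F$ of a vector bundle $\mathcal F$ over $M$. We identify it with the function on $P$ given by its frame components.

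The $H$-invariant vector fields on $P$ are the sections of a vector bundle $\mathcal A=TP/H$ of rank $N$ over $M$. An element $z\in\mathcal A_p$ consists of a vector $\xi$ and an infinitesimal Lorentz transformation $B$. It acts by
$$
zF=\nabla^0_\xi F+B\cdot F,
$$
where $\nabla^0$ is the background connection. No derivatives of $z$ occur in this expression.

We fix positive definite fibre metrics on $\mathcal A$ and $\mathcal F$, independent of the perturbation. An auxiliary Riemannian metric on $M$ provides them.

A *generator* is a section $Z=\lambda Z_1+\dots+\lambda^nZ_n$ of $\mathcal G=\lambda\mathcal A\oplus\dots\oplus\lambda^n\mathcal A$. The operators $e^{\pounds_Z}$ form a group, since the Baker–Campbell–Hausdorff series terminates. In this section $F=\sum_k\lambda^kF_k$ is an arbitrary list, and we call $F$ and $e^ZF$ *equivalent*.

**Lemma 1:** For any tensor field $Q$ and any vector field $Z=O(\lambda)$, the fields $e^{\pounds_Z}Q-Q$ and $\pounds_ZQ$ have the same leading term in $\lambda$. In particular, one vanishes iff the other does.

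**Proof:** We have $e^{\pounds_Z}-1=(1+\frac12\pounds_Z+\cdots)\pounds_Z$, and the first factor is $1+O(\lambda)$. $\Box$

### 2.2. Regular points

For $p\in M$ and $1\le k\le n$, consider the linear map
$$
L_k:\ \lambda Z_1+\dots+\lambda^kZ_k\ \longmapsto\ (ZF)(p)\ \bmod\lambda^{k+1},\qquad Z_i\in\mathcal A_p .
$$
It involves only $F_0,\dots,F_{k-1}$. Define
$$
W_k=\{w\in\mathcal F_p:\ \lambda^kw\in\operatorname{im}L_k\},\qquad V_k=\{Z_1:\ Z\in\ker L_k\}\subset\mathcal A_p. \tag{2.1}
$$
Thus $W_k$ consists of the changes that can be made in $F_k$ without disturbing the lower orders. These spaces satisfy
$$
W_k\subset W_{k+1},\qquad \operatorname{rk}L_k=\sum_{j\le k}\dim W_j,\qquad \dim V_k+\dim W_k=N. \tag{2.2}
$$
The inclusion follows on multiplying $Z$ by $\lambda$. The second relation holds because truncation maps $\operatorname{im}L_k$ onto $\operatorname{im}L_{k-1}$ with kernel $\lambda^kW_k$. The third follows from the second, because the elements of $\ker L_k$ with $Z_1=0$ form $\lambda\ker L_{k-1}$.

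We call $F$ *regular* at $p$ if its *type* $(\dim W_1,\dots,\dim W_n)$ is constant near $p$. The ranks of the $L_k$ are bounded and lower semicontinuous, so the regular points form an open dense set. On this set $\ker L_k$, $V_k$ and $W_k$ are smooth bundles. We write $\Pi_k$ for the orthogonal projection onto $W_k$.

**Lemma 2:** If $F$ is regular on $U$, then so is $F'=e^ZF$, and $W'_k=W_k$.

**Proof:** Let $w\in W_k(p)$. By constancy of the ranks, there is a generator $Y$ near $p$ with $YF=\lambda^k\bar w+O(\lambda^{k+1})$ and $\bar w(p)=w$. Then $Y'=e^{\pounds_Z}Y$ satisfies
$$Y'F'=e^Z(YF)=\lambda^k\bar w+O(\lambda^{k+1}).$$
Hence $W_k\subset W'_k$ throughout $U$. By symmetry, equality holds on the dense subset where $F'$ is regular. The set where $\operatorname{rk}L'_n>\operatorname{rk}L_n$ is open and misses that subset, so it is empty. Now use (2.2). $\Box$

### 2.3. The normal form

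**Theorem 1:** Let $F$ be regular on $U$. There is exactly one list $\hat F$, equivalent to $F$ on $U$, such that
$$
\Pi_k\hat F_k=0\qquad(1\le k\le n). \tag{2.3}
$$
Equivalent lists have the same $\hat F$. The value $\hat F_k(p)$ is a rational function of a finite jet of $F_0,\dots,F_k$ at $p$. This function depends only on the type, and its denominators do not vanish at regular points of that type. The difference $\hat F_k-(1-\Pi_k)F_k$ depends only on $F_0,\dots,F_{k-1}$.

**Proof:** Suppose (2.3) has been achieved below order $k$, and call the current list $F$. Put
$$
Z=-L_k^+(\lambda^k\Pi_kF_k), \tag{2.4}
$$
where $L_k^+$ is the Moore–Penrose inverse. It is smooth because the rank is locally constant. Then $ZF=-\lambda^k\Pi_kF_k+O(\lambda^{k+1})$. By Lemma 1, passing to $e^ZF$ replaces $F_k$ by $(1-\Pi_k)F_k$ and leaves the lower orders unchanged. By Lemma 2, it leaves all the $\Pi_j$ unchanged. After $n$ steps we reach (2.3).

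For uniqueness, let $F$ and $e^ZF$ both satisfy (2.3), and let $\lambda^kw$ be the leading term of their difference. Then $w$ is orthogonal to $W_k$, while Lemma 1 gives $w\in W_k$. Hence $w=0$.

For rationality, let $L$ be a matrix of given rank. Write the characteristic polynomial of $L^{\mathsf T}L$ as $t^dq(t)$ with $q(0)\ne0$. Then
$$L^+=r(L^{\mathsf T}L)L^{\mathsf T},\qquad r(t)=\frac{1-q(t)/q(0)}{t}.$$
So each step uses only rational operations and finitely many derivatives. The last assertion holds because the generators of the steps before the $k$-th do not involve $F_k$. $\Box$

Explicitly, if $z$ is any section of $\mathcal A$ with $zF_0=-\Pi_1F_1$, then
$$
\hat F_1=(1-\Pi_1)F_1,\qquad \hat F_2=(1-\Pi_2)\left(F_2+zF_1+\tfrac12z^2F_0\right), \tag{2.5}
$$
where $W_1=\mathcal AF_0$ and $W_2=W_1+V_1F_1$.

If a member $Q$ of the list vanishes below order $k$, then $\hat Q_k=Q_k$. This is the case covered by the criterion of [1].

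## 3. Perturbations of spacetime on the frame bundle

### 3.1. Lifts

We may assume that all indices of $\tau$ have been lowered with $g$. The endomorphism $S=(g_0^{-1}g)^{-1/2}$, defined by the binomial series, carries $g_0$-orthonormal frames to $g$-orthonormal frames. Use it to pull back to $P$ the canonical one-form and the Levi-Civita connection form of $g$. This gives a $\lambda$-dependent coframe $\theta^\alpha=(\theta^a,\theta^{ab})$, with dual frame $E_\alpha=(E_a,E_{ab})$.

Pull back in the same way the frame components of $(\nabla^iR,\nabla^i\tau)_{0\le i\le j}$, and call the result $F^{[j]}$. From now on $F=F^{[N]}$, which is the precise meaning of (1.1). Each $F_k$ is a polynomial differential expression in $T_1,\dots,T_k$. We call $T$ regular where $F$ is regular.

The following standard properties hold.

* **(a)** The $E_{ab}$ generate the action of $H$ and do not depend on $\lambda$. Under $H$, the $E_\alpha$ and the $\theta^\alpha$ transform by mutually dual constant matrices.
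* **(b)** $[E_\alpha,E_\beta]=c^\gamma_{\alpha\beta}E_\gamma$, where the $c^\gamma_{\alpha\beta}$ are universal affine functions of $F^{[0]}$.
* **(c)** The functions $E_\alpha F^{[j]}$ are universal linear functions of $F^{[j+1]}$. Together with $F^{[j]}$, they include all components of $F^{[j+1]}$.

These properties are preserved when one operator $e^{\pounds_Z}$ is applied to the frame and to all the $F^{[j]}$. We call any pair $(E,F)$ so obtained a *lift* of $T$. The lift with $Z=0$ is *canonical*.

**Lemma 3:** $T$ and $T'$ are gauge equivalent on $U$ iff they have a common lift over $U$.

**Proof:** For the canonical lift,
$$
\pi^*g=\eta_{ab}\,\theta^a\otimes\theta^b,\qquad \pi^*\tau=\tau_{a\cdots b}\,\theta^a\otimes\cdots\otimes\theta^b. \tag{3.1}
$$
If $Z$ projects to $\xi$, then $\pounds_Z\pi^*=\pi^*\pounds_\xi$. So the right hand sides of (3.1), evaluated on the transformed lift, give $\pi^*e^{\pounds_\xi}T$. A common lift therefore implies gauge equivalence.

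Conversely, assume (1.3). Let $\Phi$ be the time-one flow of $\xi$, which exists locally for small $\lambda$. The maps $S^{-1}\circ d\Phi\circ S'$ form a family of automorphisms of $P$, equal to the identity at $\lambda=0$. To order $n$, this family pulls the canonical lift of $T$ back to that of $T'$. Its pull-back has the form $e^{\pounds_Z}$ for a unique vector field $Z=O(\lambda)$. By uniqueness, $Z$ is defined over all of $U$, is $H$-invariant, and projects to $\xi$. $\Box$

### 3.2. A bound independent of the order

Given a lift, define a connection on vector fields on $P$ by
$$
D_YZ=\theta^\alpha(Y)\,[E_\alpha,Z]. \tag{3.2}
$$
The Leibniz rule holds because $\theta^\alpha(Y)E_\alpha=Y$. If $Y$ and $Z$ are invariant, then by (a) $D_YZ$ is invariant, and it vanishes when $Y$ is vertical. So $D$ descends to a connection on $\mathcal G$ over $M$, commuting with multiplication by $\lambda$. Its value at $\lambda=0$ is a connection $D^0$ on $\mathcal A$. These connections are the Killing transport of $g$ and of $g_0$.

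By (b) and the Jacobi identity, the curvature is
$$
\left([D_{E_\alpha},D_{E_\beta}]-D_{[E_\alpha,E_\beta]}\right)Z=-(Zc^\gamma_{\alpha\beta})E_\gamma. \tag{3.3}
$$
If $ZF^{[j]}=0$ on an open set, then $(D_YZ)F^{[j]}=-\theta^\alpha(Y)\,Z(E_\alpha F^{[j]})$ there. For such $Z$, property (c) gives
$$
(DZ)F^{[j]}=0\iff ZF^{[j+1]}=0. \tag{3.4}
$$

Cartan's dimension count, applied to $\mathcal G$, would require $nN$ derivatives. The next lemma removes the factor $n$. Its argument is analogous to the lattice saturation bound of Gérard and Levelt [20].

**Lemma 4:** If a generator satisfies $ZF^{[N-1]}=0$ on an open set, then $ZF^{[j]}=0$ there for every $j$.

**Proof:** At each point put
$$
\mathcal K_{-1}=\mathcal G,\qquad \mathcal K_j=\{Z\in\mathcal G: ZF^{[j]}=0\},\qquad \mathcal K_\infty=\bigcap_j\mathcal K_j,\qquad \mathcal S_j=\{Z\in\mathcal K_j:\lambda Z\in\mathcal K_\infty\}.
$$
The $\mathcal K_j$ are stable under multiplication by $\lambda$. By continuity, it suffices to prove $\mathcal K_{N-1}=\mathcal K_\infty$ on a dense set.

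The dimension of $\mathcal K_\infty$ is upper semicontinuous, hence locally constant on an open dense set. There $\mathcal K_\infty$ coincides locally with some $\mathcal K_J$, so it is a smooth subbundle. By (3.4) it is preserved by $D$. Passing to a smaller open dense set, we may assume that $\mathcal S_{-1},\dots,\mathcal S_{N-1}$ are subbundles too. By (3.4), $D$ maps sections of $\mathcal S_{j+1}$ into $\mathcal S_j$.

The kernel of multiplication by $\lambda$ on $\mathcal G$ is $\lambda^n\mathcal A$, which has rank $N$. Hence $\dim\mathcal S_{-1}\le\dim\mathcal K_\infty+N$. Consider the chain
$$
\mathcal S_{-1}\supset\mathcal S_0\supset\dots\supset\mathcal S_{N-1}\supset\mathcal K_\infty .
$$
If its first $N$ inclusions are strict, then $\mathcal S_{N-1}=\mathcal K_\infty$ by counting dimensions. Otherwise $\mathcal S_j=\mathcal S_{j+1}$ locally, for some $j\le N-2$. Then $\mathcal S_{j+1}$ is a subbundle of $\mathcal K_0$ preserved by $D$, and repeated use of (3.4) puts it inside $\mathcal K_\infty$. So $\mathcal S_{N-1}=\mathcal K_\infty$ in both cases.

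Finally, suppose $Z\in\mathcal K_{N-1}\setminus\mathcal K_\infty$. Take the largest $i$ for which $\lambda^iZ\notin\mathcal K_\infty$. Then $\lambda^iZ\in\mathcal S_{N-1}=\mathcal K_\infty$, a contradiction. $\Box$

### 3.3. Approximate symmetries

**Lemma 5:** Where $T$ is regular, $\mathcal K=\ker L_n$ is preserved by $D$ and is flat. Each $V_k$ is preserved by $D^0$ and is flat.

**Proof:** Let $Z$ be a section of $\mathcal K$. By (3.4), $DZ$ annihilates $F^{[N-1]}$, so by Lemma 4 it annihilates $F$. Flatness follows from (3.3) and (b).

A section $v$ of $V_k$ is the leading coefficient of a section $Z=\lambda^{n-k+1}v+\cdots$ of $\mathcal K$. Then $DZ=\lambda^{n-k+1}D^0v+\cdots$ takes values in $\mathcal K$, so $D^0v$ takes values in $V_k$. Since $vF_0=0$, flatness follows from (3.3) at $\lambda=0$. $\Box$

The type of $T$ records the orders at which the background symmetries are lost. We need the following form of this fact.

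**Lemma 6:** At a regular point $p$, we have $V_k\ne0$ iff there is a vector field $K=K_0+\lambda K_1+\cdots$ near $p$ such that $\pounds_KT=O(\lambda^k)$ and $K_0$ has non-zero germ at $p$.

**Proof:** Work at order $n=k$, with the canonical lift. If $V_k\neq0$, Lemma 5 gives a local parallel section $Z$ of $\mathcal K$ with $Z_1(p)\ne0$. It annihilates $F$ and commutes with the $E_\alpha$. By (3.1), its projection $\lambda K$ satisfies $\lambda\pounds_KT=0$.

If $K_0$ vanished near $p$, then $Z_1$ would be a pure Lorentz transformation $B$. The equation $0=\pounds_{Z_1}\theta_0^a=-B^a{}_b\theta_0^b$ would then force $Z_1=0$.

Conversely, given $K$, the proof of Lemma 3 lifts $\xi=\lambda K$ to a generator with $e^ZF=F$. By Lemma 1, $Z_1$ is a section of $V_k$, and it projects to $K_0$. $\Box$

## 4. Gauge invariance and completeness

### 4.1. A complete set of invariants

**Theorem 2:** The tensor fields $\hat F_1,\dots,\hat F_n$ are gauge-invariant on the regular set. If $T$ and $T'$ are regular on a simply connected open set $U$, they are gauge equivalent on $U$ iff $\hat F_k[T]=\hat F_k[T']$ on $U$ for $1\le k\le n$.

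**Proof:** Invariance follows from Lemma 3 and Theorem 1.

Suppose the invariants agree. Then $T$ and $T'$ have lifts $(E,F)$ and $(E',F)$ with the same list $F$, namely their common normal form. The two frames agree at $\lambda=0$. Assume inductively that, for some $1\le k\le n$,
$$
E'_\alpha=E_\alpha+\lambda^kC_\alpha+O(\lambda^{k+1}).
$$
We shall remove $C_\alpha$ without changing $F$.

For a section $Y$ of $\mathcal A$, put
$$\Omega(Y)=\theta_0^\alpha(Y)(E'_\alpha-E_\alpha).$$
By (a), this is a generator, and it vanishes for vertical $Y$. By (c), $E'_\alpha F^{[N-1]}=E_\alpha F^{[N-1]}$, since both sides are the same function of $F$. Lemma 4 then shows that $\Omega(Y)$ is a section of $\mathcal K$. Its coefficient of order $k$,
$$\omega=\theta_0^\alpha\otimes C_\alpha,$$
is therefore a one-form on $U$ with values in $V_{n-k+1}$.

By (b), the two frames have the same structure functions. Subtract their commutation relations and take the coefficient of $\lambda^k$. With a superscript $0$ denoting the value at $\lambda=0$, this gives
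$$
[E^0_\alpha,C_\beta]-[E^0_\beta,C_\alpha]-c^{0\,\gamma}_{\alpha\beta}C_\gamma=0. \tag{4.1}
$$
The left hand side is the exterior covariant derivative of $\omega$ with respect to $D^0$, evaluated on $E^0_\alpha$ and $E^0_\beta$. So $\omega$ is closed.

By Lemma 5, $V_{n-k+1}$ is flat. As $U$ is simply connected, this bundle has a parallel frame, and the components of $\omega$ in that frame are exact. Hence $\omega=D^0v$ for some section $v$ of $V_{n-k+1}$. In other words, $C_\alpha=[E^0_\alpha,v]$.

Choose a section $Z=\lambda^kv+O(\lambda^{k+1})$ of $\mathcal K$. Then $e^ZF=F$, and
$$
e^{\pounds_Z}E'_\alpha=E_\alpha+\lambda^k\left(C_\alpha+[v,E^0_\alpha]\right)+O(\lambda^{k+1})=E_\alpha+O(\lambda^{k+1}).
$$
This completes the induction. After the step $k=n$ the two lifts coincide, and Lemma 3 applies. $\Box$

For smooth fields, the regularity hypothesis cannot be removed by choosing other local invariants. Take the Minkowski metric and the scalar fields
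$$
\tau=\lambda f(x),\qquad \tau'=\lambda f(x)+\lambda^2\chi(x)\,\partial_xf(x),
$$
where $f=e^{-1/x^2}$ and $\chi$ is the step function. Their jets coincide for $x\le0$, and for $x>0$ they are related at second order by $\xi_1=\partial_x$. So all local invariants agree. But a gauge transformation across $x=0$ would need the discontinuous component $\xi_1^x=\chi$.

For analytic fields the irregular points cause no difficulty.

**Proposition 1:** Let $M$ be simply connected, and let $T$ and $T'$ be analytic. They are gauge equivalent on $M$ iff their invariants $\hat F_k$ agree on some non-empty open set where both are regular.

**Proof:** Necessity is clear. For sufficiency we adapt Nomizu's continuation argument for Killing vectors [21]. We use the following fact [22]: for an analytic linear connection over a simply connected manifold, a parallel section over a ball extends to a global analytic parallel section.

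By Theorem 2, (1.3) holds on a ball. Suppose $\xi_1,\dots,\xi_{k-1}$ extend analytically to $M$. The metric part of (1.3) at order $k$ reads $\pounds_{\xi_k}g_0=h$, where $h$ is now analytic on $M$. Writing $\zeta=\xi_k$ and $B_{ab}=\nabla^0_{[a}\zeta_{b]}$, we obtain
$$
\nabla^0_a\zeta_b=B_{ab}+\tfrac12h_{ab},\qquad \nabla^0_aB_{bc}=-R^0_{adbc}\zeta^d+\nabla^0_{[b}h_{c]a}.
$$
Thus $(\zeta,B,1)$ is parallel for an analytic linear connection on $T^*M\oplus\Lambda^2T^*M\oplus\mathbb R$, and so $\xi_k$ extends. Once all the $\xi_k$ are extended, (1.3) holds on $M$ by analyticity. $\Box$

### 4.2. Polynomial and continuous invariants

Let $n\ge2$, and let $\dim W_1$ be constant on an open set $U$. This condition concerns only the background. Define
$$
\mu:V_1\to\mathcal F,\qquad \mu(v)=(1-\Pi_1)\,vF_1,\qquad \Delta=\det(\mu^{\mathsf T}\mu), \tag{4.2}
$$
with $\Delta=1$ if $V_1=0$.

For sections $v$ of $V_1$ and $z$ of $\mathcal A$, we have $v(zF_0)=[v,z]F_0\in W_1$. So $F_1$ may be replaced by $\hat F_1$ in (4.2). Hence $\Delta$ is a gauge-invariant polynomial in a jet of $T_1$.

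By (2.1), $W_2=W_1\oplus\operatorname{im}\mu$ and $V_2=\ker\mu$. By Lemma 6, at a regular point $\Delta\ne0$ means that $T_1$ breaks every local symmetry of the background.

**Theorem 3:** Under these hypotheses the following hold.

**(i)** For some integer $l$, the expression $J=(\hat F_1,\Delta^l\hat F_2,\dots,\Delta^l\hat F_n)$ extends from $\Delta\ne0$ to a polynomial local invariant, defined for all perturbations. If $U$ is simply connected and $\Delta[T]$ has no zeros in $U$, then every $T'$ with $J[T']=J[T]$ is gauge equivalent to $T$ on $U$.

**(ii)** If $\Delta[T]=0$ throughout $U$, then every continuous local invariant $I$ satisfies
$$
I[T+\lambda^nh]=I[T]\quad\text{on }U,\text{ for every }h. \tag{4.3}
$$
Nevertheless, for each regular point there is an $h$ such that $T+\lambda^nh$ and $T$ are not gauge equivalent near that point.

**(iii)** For $p$ in an open dense subset of $U$, $\Delta$ is a non-zero polynomial on the jets of $T_1$ at $p$. In this sense case (i) is generic.

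**Proof:** (i) Where $\Delta\ne0$ we have $\dim W_2=N$. By (2.2), $W_k=W_2$ for all $k\ge2$, so $T$ is regular there.

The first step of the normalization is polynomial in the jets of the perturbation. By uniqueness, at step $k\ge2$ we may replace (2.4) by $Z=\lambda^{k-1}v+\lambda^kz$, where
$$
v=-(\mu^{\mathsf T}\mu)^{-1}\mu^{\mathsf T}F_k,\qquad zF_0=-\Pi_1(F_k+vF_1),\qquad z\perp V_1 .
$$
Indeed, this generator changes $F_k$ into $(1-\Pi_1)F_k+\mu v=(1-\Pi_2)F_k$ and preserves the lower orders. Hence each $\hat F_k$ is polynomial in the jets and in $1/\Delta$.

Choose $l$ larger than every power of $1/\Delta$ that occurs. The polynomials $\Delta^l\hat F_k$ are invariant where $\Delta\ne0$, and they vanish on the invariant set $\Delta=0$. They are therefore invariant everywhere.

If $J[T']=J[T]$, then $\Delta[T']=\Delta[T]$, because $\Delta$ is determined by $\hat F_1$. So both perturbations are regular and all their $\hat F_k$ agree. Theorem 2 applies.

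(ii) Here $V_2\ne0$ on $U$. By Lemma 6, there is a dense set of points $q$ near which a vector field $K$ exists with $\pounds_KT=O(\lambda^2)$ and $K_0(q)\ne0$. Given $h$, solve $\pounds_{K_0}f=h$ near $q$ by integrating along $K_0$. For $\epsilon\neq0$ put $\xi=\epsilon^{-1}\lambda^{n-1}K$. Then
$$\pounds_\xi(T+\epsilon\lambda f)=\lambda^nh.$$
Since $n\geq2$, we have $\xi=O(\lambda)$, and so
$$
e^{\pounds_\xi}(T+\epsilon\lambda f)=T+\epsilon\lambda f+\lambda^nh. \tag{4.4}
$$
Apply $I$ and let $\epsilon\to0$. This gives (4.3) at $q$, and by continuity on all of $U$.

For the second assertion, let $p$ be regular, and let $\ell(h)$ be the linearization of $F$ at the background. By Theorem 1, adding $\lambda^nh$ changes $\hat F_n$ by $(1-\Pi_n)\ell(h)$.

In coordinates centred at $p$, consider the metric perturbation $(x^1)^{j+2}(dx^0)^2$. At $p$ it changes $\nabla^jR$, but not $\nabla^iR$ for $i<j$. Taking $j=0,\dots,N$ gives $N+1$ independent values of $\ell(h)(p)$. Since $\dim W_n\le N$, at least one of them changes $\hat F_n(p)$.

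(iii) The set of such $p$ is open. To prove that it is dense, take any open subset of $U$. Choose $T_1$ and a point of this subset so as to maximize $\operatorname{rk}\mu$, and suppose the maximum is less than $\dim V_1$.

Work at order $n=2$. The rank is constant near the chosen point, so (4.4) holds near some point $q$ of that same rank. By maximality, for small $\epsilon$ the perturbations in (4.4) are regular at $q$ and have the type of $T$. Hence $\hat F_2(q)$ is continuous in $\epsilon$. It follows that $\hat F_2[T+\lambda^2h](q)=\hat F_2[T](q)$ for every $h$, contrary to the last part of the proof of (ii). $\Box$

In particular, let $U$ be simply connected. For $n\ge2$, **continuous local invariants distinguish all inequivalent perturbations on $U$ iff the background has no local symmetry there.** Indeed, (i) applies to every $T$ when $V_1=0$, and (ii) applies to $T=T_0$ otherwise.

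In case (i), the metric perturbations themselves have local invariant versions, at the price of using one further order.

**Proposition 2:** Where $\Delta\ne0$, write $\hat F=e^ZF$, with $F$ taken from the canonical lift, and let $\xi$ be the projection of $Z$. For $k\le n-1$, the $k$-th coefficient of $e^{\pounds_\xi}T$ is a local invariant, rational in the jets of $T_1,\dots,T_{k+1}$.

**Proof:** Two normalized lifts of gauge equivalent perturbations differ by some $e^{\pounds_Y}$ with $Y\hat F=0$, by Lemmas 1 and 3. If $Y$ began at an order $j\le n-1$, its leading coefficient would lie in $V_{n-j+1}=0$. So $Y=O(\lambda^n)$, and invariance follows from (3.1). Applying this at order $n=k+1$ gives the stated dependence. $\Box$

### 4.3. Solutions of the field equations

Theorem 2 and Theorem 3(i) apply in particular to solutions. The obstruction in Theorem 3(ii) also persists for solutions, and even for non-local invariants.

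**Proposition 3:** Let $T$ solve generally covariant field equations to order $n\ge2$. Suppose that $\pounds_KT_0=0$ and that $\pounds_KT_1$ is not of the form $\pounds_\zeta T_0$. Then $T_0$ and $T_0+\lambda^n\pounds_KT_1$ are inequivalent solutions. They are not distinguished by any function on the set of solutions that is invariant under (1.3) and continuous for $C^\infty$ convergence on compact sets.

**Proof:** Replacing $\lambda$ by $\epsilon\lambda$ in $T$ gives a solution $T^\epsilon$. The gauge transformation $\xi=\epsilon^{-1}\lambda^{n-1}K$ carries it to the solution $T^\epsilon+\lambda^n\pounds_KT_1$. As $\epsilon\to0$, these two families converge to the two fields in the statement. Those fields are therefore solutions, and every continuous invariant agrees on them.

If they were related by some $\xi$, Lemma 1 would give $\pounds_KT_1=\pounds_{\xi_n}T_0$, contrary to hypothesis. $\Box$

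For example, the hypotheses hold at every order for the vacuum waves
$$g=-2\,du\,dv+dx^2+dy^2+\lambda f(u)(x^2-y^2)\,du^2,$$
with $K=\partial_u$ and $f$ not constant.

Non-local constructions such as [12] avoid this obstruction by requiring $\xi$ to decay at infinity. Local invariants cannot avoid it in this way, since every jet of $\xi$ is the jet of a compactly supported field.

## 5. An example from cosmology

In practice, a few well-chosen scalars can replace the long list (1.1). Take $T=(g,\rho,u)$, where $\rho$ is the energy density and $u$ the 4-velocity, with background
$$
g_0=a(\eta)^2(-d\eta^2+\delta_{ij}dx^idx^j),\qquad \rho_0=\rho_0(\eta),\qquad u_0=a^{-1}\partial_\eta .
$$
A dot denotes $\partial_\eta$, and $\mathcal H=\dot a/a$. Spatial indices are moved with $\delta_{ij}$. We assume $\dot\rho_0\ne0$, and work on the product $U$ of a time interval and a convex spatial domain.

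### 5.1. First order

We need a complete set of linear invariants. Such sets are known [5, 6, 8], and we derive one suited to our fields. Write a linear perturbation $h$ as
$$
\delta g_{00}=-2a^2\psi,\quad \delta g_{0i}=a^2\omega_i,\quad \delta g_{ij}=a^2(\gamma_{ij}+2\mathcal Hb\,\delta_{ij}),\quad \delta\rho=\dot\rho_0b,\quad \delta u^\mu=v^\mu/a .
$$
Adding $\pounds_\xi T_0$, with $\xi=(\alpha,\zeta^i)$, gives
$$
\begin{aligned}
b&\to b+\alpha, & \psi&\to\psi+\dot\alpha+\mathcal H\alpha, & v^0&\to v^0-\dot\alpha-\mathcal H\alpha,\\
\omega_i&\to\omega_i-\alpha_{,i}+\dot\zeta_i, & \gamma_{ij}&\to\gamma_{ij}+2\zeta_{(i,j)}, & v_i&\to v_i-\dot\zeta_i .
\end{aligned}
$$
The following list is therefore invariant:
$$
C(h)=\left(\psi-\dot b-\mathcal Hb,\ \ v^0+\psi,\ \ \omega_i+v_i+b_{,i},\ \ \dot\gamma_{ij}+2v_{(i,j)},\ \ \varepsilon^{ikl}\varepsilon^{jpq}\gamma_{kp,lq}\right). \tag{5.1}
$$

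Suppose $C(h)=0$. Choose $\alpha$ to make $b=0$, and integrate in time to find a $\zeta_i$ that makes $v_i=0$. Then $\psi$, $v^0$, $\omega_i$ and $\dot\gamma_{ij}$ vanish. The last entry of (5.1) is the Saint-Venant compatibility condition, so a time-independent $\zeta_i$ removes $\gamma_{ij}$. Thus
$$
C(h)=0\iff h=\pounds_\xi T_0\ \text{ for some }\xi. \tag{5.2}
$$

### 5.2. Second order

Let $q^\mu{}_\nu$ be the projector orthogonal to $u$, and put $\mathrm D^2f=q^{\mu\nu}\nabla_\mu(q^\sigma{}_\nu\nabla_\sigma f)$. The scalars $s^A=(\mathrm D^2)^A\rho$, for $A=1,2,3$, are built from the density gradient of Ellis and Bruni [23]. They vanish in the background, and
$$
s_1^A=\dot\rho_0\,a^{-2A}(\partial^j\partial_j)^{A-1}\partial^i(\omega_i+v_i+b_{,i}).
$$
Under (1.3), $s_1^A$ is invariant and $s_2^A\to s_2^A+\xi_1^\mu\partial_\mu s_1^A$.

Assume that the invariant $\mathcal J=\det(\partial_is_1^A)$ has no zeros in $U$. Define a vector field $X$ algebraically by
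$$
X^0=\rho_1/\dot\rho_0,\qquad X^\mu\partial_\mu s_1^A=s_2^A. \tag{5.3}
$$
Then $X\to X+\xi_1$. A vector with this transformation law is the starting assumption of Nakamura's scheme [14]. It cannot be built from $T_1$ alone, because a translation $\xi_1$ leaves $T_1$ unchanged. Equation (5.3) obtains it locally by using $T_2$. As in [14], put
$$
\bar T_1=T_1-\pounds_XT_0,\qquad \bar T_2=T_2-\pounds_XT_1+\tfrac12\pounds_X^2T_0 . \tag{5.4}
$$

**Proposition 4:** The local quantities $\bar T_1$ and $C(\bar T_2)$ are gauge-invariant to second order. Two perturbations with $\mathcal J\ne0$ on $U$ are gauge equivalent to second order iff these quantities agree.

**Proof:** The fields (5.4) are the coefficients of $\bar T=e^{-\lambda\pounds_X}T$. Under (1.3),
$$
\bar T\to e^{-\lambda\pounds_{X+\xi_1}}\,e^{\pounds_\xi}\,e^{\lambda\pounds_X}\bar T=e^{\lambda^2\pounds_\sigma}\bar T,\qquad \sigma=\xi_2+\tfrac12[\xi_1,X].
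$$
So $\bar T_1$ is invariant, and $\bar T_2$ changes by $\pounds_\sigma T_0$, which $C$ annihilates.

Conversely, suppose the quantities agree for $T$ and $T'$. By (5.2), $\bar T'_2-\bar T_2=\pounds_\sigma T_0$ for some $\sigma$. Hence $\bar T'=e^{\lambda^2\pounds_\sigma}\bar T$, and $T'$ is gauge equivalent to $T$. $\Box$

The hypothesis on $\mathcal J$ is met by ordinary solutions. In the Einstein–de Sitter model, the growing density mode has an arbitrary spatial profile and extends to second order [24]. Choose
$$s_1^1=\sum_{B=1}^3c_B(\eta)\cos(\mathbf k_B\cdot\mathbf x),$$
with $c_B\neq0$ and with linearly independent wave vectors of distinct lengths. Then $\mathcal J$ is the product of a Vandermonde determinant in the $|\mathbf k_B|^2/a^2$, the determinant of the wave vectors, and $\pm\prod_Bc_B\sin(\mathbf k_B\cdot\mathbf x)$. It is non-zero on an open dense set.

The same solution satisfies the hypotheses of Proposition 3, with $n=2$ and $K$ a translation. So no complete set of second order invariants for this model can be continuous at the background.

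## 6. Conclusions

We have constructed a finite, complete set of local gauge invariants for perturbations of any order about any background. The criterion of [1] identifies the tensors whose perturbations are already invariant. Theorem 1 extracts an invariant from the perturbation of every tensor, and Theorem 2 shows that doing so for the list (1.1) loses nothing but the gauge. In four dimensions, that list stops at the tenth derivative of the curvature and matter fields, whatever the order.

This answers the question left open in [1], and it shows in what sense the doubt expressed there was justified. On a symmetric background, no continuous local set is complete beyond first order. A symmetry with a large parameter, acting on a small first order perturbation, produces a finite change at higher order. Completeness is recovered by allowing the formulas to depend on which symmetries survive. When none survives at first order, polynomial invariants suffice, and the gauge at each order is fixed locally by the next.

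Several things are not settled here. The set $\hat F_k$ is highly redundant and depends on an auxiliary fibre metric, and we do not claim that $N$ is the best possible bound. On regions that are not simply connected, the proof of Theorem 2 meets obstructions in $H^1(U,V_k)$, which we have not classified. Matter with internal gauge freedom would require a larger frame bundle. Finally, it remains to write the field equations economically in terms of variables such as (5.4).
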